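\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\B}{\mathbf{B}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\title{The Lie algebra of Casimir tensors}
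\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Let $V$ be an irreducible representation of a complex simple Lie algebra. When the highest weight of $V$ is regular and $n$ is large, we find all simple factors of the Lie algebra generated by the Casimir tensors in $\End(V^{\otimes n})$. They are special linear, and are indexed by labelled connected subdiagrams of the Dynkin diagram. For arbitrary nontrivial $V$ we obtain the same answer on all multiplicity spaces outside a strip of bounded width. This gives the algebraic monodromy groups of the corresponding Knizhnik--Zamolodchikov equations, that is, the Zariski closure of the braid group in the $R$-matrix representations, for every $q$ that is not a root of unity.

\section{Motivations}

Let $\g$ be a complex simple Lie algebra and $V$ a nontrivial irreducible $\g$-module of finite dimension. The braid group $\B_n$ acts on $V^{\otimes n}$ through the monodromy of the Knizhnik--Zamolodchikov (KZ) equations or, equivalently, through the $R$-matrices of $U_q(\g)$. We ask for the algebraic hull (the Zariski closure) of its image. The hull tells which multiplicity spaces are irreducible, how their tensor products decompose, and which algebraic relations hold between solutions of the KZ equations. It is governed by the Lie algebra generated by the residues of these equations, the Casimir tensors $\Omega_{rs}$.

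The hull has been computed for three families, which come from vector representations of classical Lie algebras.
\begin{enumerate}
\item The Temperley--Lieb algebra was treated by Marin \cite{Ma1} for generic $q$, by Freedman, Larsen and Wang \cite{FLW} for the unitary representations at roots of unity, and by Kuperberg \cite{Ku} for further parameters.
\item For the Iwahori--Hecke algebra of type A, the $\Omega_{rs}$ are transpositions up to scalars. Marin \cite{Ma2} decomposed the Lie algebra they generate and deduced the generic hull. See also \cite{FLW} for the unitary case.
\item The generic Birman--Wenzl--Murakami algebra was treated in \cite{Ma3}.
\end{enumerate}
All these works rely on a branching rule without multiplicities. For other modules irreducibility is already a problem, and it is among the questions listed in \cite{BF}. Lehrer and Zhang \cite{LZ} settled it for the short list of strongly multiplicity free modules (see also \cite{Mo}). For a general $V$ the branching rule has large multiplicities, and $\Omega$ does not separate the components of $V\otimes V$.

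Here we treat all $\g$ together. For every $V$ of regular highest weight and all large $n$, we decompose the whole Lie algebra into simple factors (Theorem A). For every $V$, we determine its action on all multiplicity spaces outside a strip of bounded width (Theorem B). We then show that it is the Lie algebra of the hull whenever $q$ is not a root of unity (Theorem C).

The thresholds in Theorems A and B depend on $V$. They come from the Hilbert basis theorem, and we have no useful estimate for them. Our results therefore do not contain the theorem of \cite{Ma2}, which holds for every $n$. We claim nothing at roots of unity, nor inside the strip when the highest weight is singular.

The proof uses no branching rule. The commutants of the $\Omega_{rs}$, taken for all $n$ at once, are encoded by a commutative ring defined by quadrics. This is a variant of the construction of Faddeev, Reshetikhin and Takhtajan \cite{FRT}, which Oehms \cite{Oe} applied to symplectic Schur--Weyl duality. Our main point is that in large degree this ring embeds in the ring of a single affine chart, where the equations can be solved by hand. The chart is modelled on the big cell of the wonderful compactification \cite{DP}. The isomorphisms of subdiagrams that appear recall the generalized Belavin--Drinfeld triples of \cite{EL}. To pass from commutants to Lie algebras we apply the computation to $\g\oplus\g$ and use Larsen's alternative \cite{Ka2} (see also \cite{ZZ}). The use of transcendence in Theorem C follows an idea of Simpson \cite{Si}, and related arguments for KZ connections appear in \cite{EV}.

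Section 2 states Theorems A and B. Section 3 embeds the Lie algebra in an explicit product, and Section 4 reduces surjectivity to a question of commutative algebra. Sections 5 and 6 answer that question for regular and for arbitrary weights. Section 7 deals with algebraic hulls.

\section{Main result}

\subsection{Notation}

In the theorems $\g$ is simple. The proofs also use $\g\oplus\g$, so we set up the notation and the auxiliary results for a semisimple $\g$ and a faithful irreducible module $V$.

Let $\g=\n^-\oplus\mathfrak h\oplus\n^+$, with simple roots $\alpha_i$. Let $G$ be the simply connected group of $\g$, and $U^\pm=\exp\n^\pm$. We write $(\ ,\ )$ for the multiple of the Killing form that gives short roots square length $2$, and $h_\mu\in\mathfrak h$ for the element corresponding to $\mu\in\mathfrak h^*$. For a positive root $\gamma$ we choose root vectors $e_\gamma,f_\gamma$ with $(e_\gamma,f_\gamma)=1$, so that $[e_\gamma,f_\gamma]=h_\gamma$. We abbreviate $e_i=e_{\alpha_i}$ and $f_i=f_{\alpha_i}$. The Casimir operator acts on the irreducible module $V_\mu$ by $c(\mu)=(\mu,\mu+2\rho)$.

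Let $\la$ be the highest weight of $V$ and $v$ a highest weight vector. Let $v^*$ be the linear form equal to $1$ on $v$ and to $0$ on the other weight spaces. The weight $\la$ is \emph{regular} if $(\la,\alpha_i)>0$ for all $i$.

Let $Q_+$ be the set of sums $\beta=\sum\beta_i\alpha_i$ with integers $\beta_i\ge0$. We write $\gamma\le\beta$ if $\beta-\gamma\in Q_+$. We denote by $V^{\otimes n}[\beta]$ the weight space of weight $n\la-\beta$, and by $M_\beta$ its subspace of singular vectors (those killed by $\n^+$). Thus
$$V^{\otimes n}=\bigoplus_\beta V_{n\la-\beta}\otimes M_\beta .$$

\begin{defi}
The \emph{diagram} of $\beta\in Q_+$ is the set $\{i\mid\beta_i>0\}$ with the following labels. A vertex $i$ carries $\beta_i$ and $(\la,\alpha_i)$, and also $(\alpha_i,\alpha_i)$ if $\beta_i\ge2$. A pair $i\ne j$ carries $(\alpha_i,\alpha_j)$. An \emph{isomorphism} $\sigma:\beta\to\beta'$ is a bijection of diagrams that preserves the labels. We call $\beta$ \emph{connected} if its diagram is a nonempty connected part of the Dynkin diagram.
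\end{defi}

We write $\Gamma_\beta$ for the automorphism group of $\beta$. For connected $\beta$ it is a subgroup of $\mathfrak S_3$.

\subsection{The Lie algebra of Casimir tensors}

Let $\Omega=\sum_a x_a\otimes x_a$, where $(x_a)$ is an orthonormal basis of $\g$. Let $\Omega_{rs}$ denote its action on the factors $r$ and $s$ of $V^{\otimes n}$.

\begin{defi}
For $n\ge2$, $\LL_n$ is the Lie subalgebra of $\fgl(V^{\otimes n})$ generated by the $\Omega_{rs}$, and $\LL_n'=[\LL_n,\LL_n]$.
\end{defi}

This Lie algebra commutes with $\g$, so it acts on each $M_\beta$. It is normalized by $\Sn$. The element $\Sigma_n=\sum_{r<s}\Omega_{rs}$ is central, and acts on $M_\beta$ by $\frac12\big(c(n\la-\beta)-nc(\la)\big)$.

The $\Omega_{rs}$ are self-adjoint for a Hermitian product invariant under the compact form of $G$. Hence $\LL_n$ is stable under taking adjoints. It follows that $\LL_n$ is reductive, and that all tensor products of the $M_\beta$ and their duals are semisimple $\LL_n$-modules.

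\subsection{Statement of Theorems A and B}

In Section 3 we attach to each isomorphism $\sigma:\beta\to\beta'$ an isomorphism of $\LL_n$-modules $\Phi_\sigma:M_\beta\to M_{\beta'}$. In particular $\Gamma_\beta$ acts on $M_\beta$, and
$$M_\beta=\bigoplus_{\chi\in\mathrm{Irr}\,\Gamma_\beta}\chi\otimes M_{\beta,\chi}.$$
Choose one $\beta$ in each isomorphism class of connected elements. Let $\mathcal E_n$ be the finite set of the resulting pairs $(\beta,\chi)$ with $\dim M_{\beta,\chi}\ge2$. We get a morphism
$$\phi_n:\LL_n'\longrightarrow\prod_{(\beta,\chi)\in\mathcal E_n}\fsl(M_{\beta,\chi}).$$

\begin{thmA}
Let $\g$ be simple and $\la$ regular. There is an integer $n_0$ such that $\phi_n$ is an isomorphism for all $n\ge n_0$. For these $n$,
$$\LL_n\simeq\C\Sigma_n\times\prod_{(\beta,\chi)\in\mathcal E_n}\fsl(M_{\beta,\chi}).$$
\end{thmA}

\begin{thmB}
Let $\g$ be simple and $\la\neq0$. There is an integer $D$ such that, for all $n$, $\LL_n'$ maps onto the product of the $\fsl(M_{\beta,\chi})$ over the pairs $(\beta,\chi)\in\mathcal E_n$ with $\beta_i\ge D$ for every $i$.
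\end{thmB}

If $\la$ is regular and the numbers $(\la,\alpha_i)$ are distinct, all isomorphisms of diagrams are identities. Theorem A then reads $\LL_n'\simeq\prod\fsl(M_\beta)$, over the connected $\beta$. In general the $\Phi_\sigma$ need not come from automorphisms of $\g$. For instance, in type $B_2$ with $(\la,\alpha_1)=(\la,\alpha_2)$, the group $\Gamma_{\alpha_1+\alpha_2}$ has order $2$.

Theorem B applies to the multiplicity space of any fixed $V_\mu$ when $n$ is large, because $\la$ has a positive coefficient on every simple root. In particular it applies to the invariants of $V^{\otimes n}$.

Some hypothesis on $\la$ or on $\beta$ is necessary. For the vector representation of $\fsl_3$ and $n\ge4$, the space $M_{2\alpha_1+\alpha_2}$ is the hook $[n-2,1,1]$. By \cite{Ma2}, $\LL'_n$ acts on it as on $\Lambda^2M_{\alpha_1}$, so $\phi_n$ is not onto.

\section{Factorizations}

The next two lemmas hold for every $\la$ and every $n$. They are visible in the integral formulas of Schechtman and Varchenko \cite{SV}, and we prove them directly.

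\begin{lemma}\label{relabel}
Let $\sigma:\beta\to\beta'$ be an isomorphism. Replacing $f_i$ by $f_{\sigma(i)}$ in every tensor factor defines a bijection $\Phi_\sigma:V^{\otimes n}[\beta]\to V^{\otimes n}[\beta']$. It commutes with $\LL_n$ and $\Sn$, and maps $M_\beta$ onto $M_{\beta'}$.
\end{lemma}

\begin{proof}
For $\gamma\le\beta$ put $\sigma\gamma=\sum\gamma_i\alpha_{\sigma(i)}$. The space $V[\gamma]$ is spanned by words $f_{i_1}\cdots f_{i_m}v$, and
$$e_if_{i_1}\cdots f_{i_m}v=\sum_{k\,:\,i_k=i}(\alpha_i,\la-\alpha_{i_{k+1}}-\dots-\alpha_{i_m})\,f_{i_1}\cdots\widehat{f_{i_k}}\cdots f_{i_m}v .$$
The coefficients depend only on the labels of $\beta$, since $(\alpha_i,\alpha_i)$ occurs only when the letter $i$ is repeated. For $\gamma\ne0$, a vector of $V[\gamma]$ is zero if and only if all the $e_i$ kill it. By induction on the height of $\gamma$, relabelling therefore gives bijections $V[\gamma]\to V[\sigma\gamma]$. They intertwine $e_i,f_i$ with $e_{\sigma(i)},f_{\sigma(i)}$ within the range $\gamma\le\beta$. The same then holds for tensor powers, so singular vectors correspond. Commutation with $\Sn$ is clear.

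The space $V^{\otimes2}[\gamma]$ is spanned by words in the $f_i$ applied to singular vectors of the spaces $V^{\otimes2}[\eta]$, for $\eta\le\gamma$. On such a vector $\Omega$ acts by $\frac12c(2\la-\eta)-c(\la)$, which equals
\begin{equation}\label{eig}
(\la,\la)-2(\la,\eta)+\sum_{i<j}\eta_i\eta_j(\alpha_i,\alpha_j)+\sum_i\binom{\eta_i}{2}(\alpha_i,\alpha_i).
\end{equation}
This number is unchanged when $\eta$ is replaced by $\sigma\eta$. So relabelling commutes with $\Omega$, and hence with every $\Omega_{rs}$.
\end{proof}

\begin{lemma}\label{tensor}
Let $\beta=\beta'+\beta''$, where the simple roots occurring in $\beta'$ are orthogonal to those occurring in $\beta''$. Then $M_\beta\simeq M_{\beta'}\otimes M_{\beta''}$, and $\omega_{rs}=\Omega_{rs}-(\la,\la)$ acts on it as $\omega_{rs}\otimes1+1\otimes\omega_{rs}$.
\end{lemma}

\begin{proof}
The two sets of simple roots define commuting semisimple subalgebras of $\g$. Under their sum, $v$ generates an irreducible module, which is the tensor product of the modules it generates under each of them. Hence $V[\gamma'+\gamma'']=V[\gamma']\otimes V[\gamma'']$ for $\gamma'\le\beta'$ and $\gamma''\le\beta''$, and singular vectors factor in the same way. After subtracting $(\la,\la)$, the expression \eqref{eig} is additive in $\eta=\eta'+\eta''$.
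\end{proof}

Let $\LL_n^0\subset\LL_n$ be the sum of $\LL_n'$ and the span of the differences $\Omega_{rs}-\Omega_{12}$. It lies in the Lie algebra generated by the $\omega_{rs}$, and it kills $M_0=\C v^{\otimes n}$. By the two lemmas, an element of $\LL_n^0$ that kills the chosen connected $M_\beta$ kills every $M_\beta$. This gives:

\begin{prop}\label{inj}
The morphism $\phi_n$ is injective. If it is surjective, then $\LL_n=\C\Sigma_n\times\LL_n'$.
\end{prop}

\begin{proof}
Each $M_{\beta,\chi}$ is a module for $\Sn$, so all the $\Omega_{rs}$ have the same trace on it. Thus $\LL_n^0$ acts on it with trace zero, and $\phi_n$ extends to an injective map on $\LL_n^0$. If $\phi_n$ is onto, then $\LL_n^0=\LL_n'$, so $\LL_n'$ has codimension at most $1$ in $\LL_n$. The central element $\Sigma_n$ does not kill $M_0$, so it is not in $\LL_n'$.
\end{proof}

\section{Preliminaries on commutants}

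\subsection{Doubling}

Consider the module $V\otimes V$ over $\g\oplus\g$. Its Casimir tensor is $\Omega\otimes1+1\otimes\Omega$. Its multiplicity spaces are therefore the $M_\beta\otimes M_{\beta'}$, with the tensor product action of $\LL_n$. The diagram of $(\beta,\beta')$ is the disjoint union of the two diagrams.

\begin{prop}\label{double}
Let $\mathcal F\subset\mathcal E_n$. Suppose that, whenever $\beta$ and $\beta'$ occur in $\mathcal F$, the algebra $\End_{\LL_n}(M_\beta\otimes M_{\beta'})$ is spanned by the $\Phi_\sigma$ for $\sigma\in\Gamma_{(\beta,\beta')}$. Then $\LL_n'$ maps onto $\prod_{(\beta,\chi)\in\mathcal F}\fsl(M_{\beta,\chi})$.
\end{prop}

\begin{proof}
Let $M=M_{\beta,\chi}$ and $M'=M_{\beta',\chi'}$ be indexed by $\mathcal F$. An automorphism of the disjoint union either preserves its two components or exchanges them, and it can exchange them only if $\beta=\beta'$. So each $\Phi_\sigma$ has the form $\Phi_\tau\otimes\Phi_{\tau'}$, followed by the flip in the second case.

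Realize $M$ and $M'$ as direct summands of $M_\beta$ and $M_{\beta'}$ by choosing a vector and a linear form on each of $\chi$ and $\chi'$. The compression of $\Phi_\tau$ to $M$ is a scalar, and $\Phi_\tau$ has no component between different isotypic parts. Every $\LL_n$-endomorphism of $M\otimes M'$ is the compression of one of $M_\beta\otimes M_{\beta'}$. Hence $\End_{\LL_n}(M\otimes M')$ consists of scalars if $(\beta,\chi)\ne(\beta',\chi')$, and is spanned by the identity and the flip otherwise.

The spaces $\End_{\LL_n}(M\otimes M')$ and $\Hom_{\LL_n}(\fgl(M),\fgl(M'))$ are both isomorphic to the invariants of $M\otimes M^*\otimes M'\otimes M'^*$. By semisimplicity, the $\LL_n$-modules $\fsl(M_{\beta,\chi})$ indexed by $\mathcal F$ are therefore irreducible and pairwise non-isomorphic. The image of $\LL_n'$ is a submodule of their sum, so it is the sum of some of them. If it missed $\fsl(M)$, then $\LL_n$ would act on $M$ by commuting operators, and $\fsl(M)$ would be reducible.
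\end{proof}

\subsection{Quadratic equations}

Put $E=\End(V)$ and $N=\dim E$. Let $\OO$ be the graded ring of polynomials in the entries of $N$ generic matrices $g_1,\dots,g_N\in E$. Let $I$ be the ideal defined by the equations
\begin{equation}\label{frt}
[\,g_p\otimes g_{p'},\Omega\,]=0\qquad(1\le p,p'\le N),
\end{equation}
and put $\A=\OO/I$. The group $G\times G\times GL_N$ acts on $\A$ by left multiplication, right multiplication and linear substitution of the $g_p$.

Let $C_n\subset E^{\otimes n}=\End(V^{\otimes n})$ be the commutant of $\LL_n$. For a linear form $\ell$ on $E^{\otimes n}$ and $\mathbf p=(p_1,\dots,p_n)$, put
$$\ell_{\mathbf p}=\ell(g_{p_1}\otimes\dots\otimes g_{p_n})\in\OO_n .$$
For an $\Sn$-module $S$ put $F(S)=S\otimes_{\Sn}(\C^N)^{\otimes n}$. Then $\OO_n=F\big((E^*)^{\otimes n}\big)$. For a submodule $S$ of $(E^*)^{\otimes n}$, the space $F(S)$ is spanned by the $\ell_{\mathbf p}$ with $\ell\in S$.

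\begin{lemma}\label{polar}
The functor $F$ is exact and kills no nonzero subquotient of $(E^*)^{\otimes n}$. Moreover $I_n=F(C_n^\perp)$. In particular, if $\ell_{\mathbf p}\in I$ for all $\mathbf p$, then $\ell$ vanishes on $C_n$.
\end{lemma}

\begin{proof}
The $\Sn$-modules $(\C^N)^{\otimes n}$ and $(E^*)^{\otimes n}$ are isomorphic, and representations of $\Sn$ are semisimple and self-dual. This gives the first assertion. The space $C_n^\perp$ is the sum, over $r<s$, of $C_2^\perp$ placed in the factors $r,s$ and tensored with $E^*$ elsewhere. Since $I_2=F(C_2^\perp)$, we get $F(C_n^\perp)=I_2\OO_{n-2}=I_n$. For the last assertion, let $S$ be the submodule generated by $\ell$ and $C_n^\perp$. Then $F(S/C_n^\perp)=0$, so $S=C_n^\perp$.
\end{proof}

We shall use the equations in a contracted form. Let $R$ be a commutative $\C$-algebra, and let a subscript $R$ denote extension of scalars. For $\varphi\in V_R^*$ and $w\in V_R$, define $m(\varphi,w)\in\g_R$ by
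$$(m(\varphi,w),x)=\varphi(xw)\qquad(x\in\g).$$
If $[g\otimes g',\Omega]=0$, pairing the first tensor factor with $\varphi$ and $w$ gives
\begin{equation}\label{star}
m(\varphi,gw)\,g'=g'\,m(\varphi g,w).
\end{equation}

Finally, $V^{\otimes n}$ is the direct sum of $\n^-V^{\otimes n}$ and the $M_\beta$. We write $\pr_\beta$ for the corresponding projection onto $M_\beta$. It commutes with $\LL_n$. Hence $Y\circ\pr_\beta\in C_n$ for every $Y\in\Hom_{\LL_n}(M_\beta,M_{\beta'})$.

\section{Proof of Theorem A}

\subsection{Reduction to one chart}

Put $\delta=v^*(g_1v)\in\A_1$.

\begin{lemma}\label{chart}
There is an integer $n_0$ such that $\A_n\to\A[\delta^{-1}]$ is injective for all $n\ge n_0$.
\end{lemma}

\begin{proof}
The ring $\A$ is Noetherian. The connected group $G\times G\times GL_N$ permutes its finitely many associated primes, and so fixes each of them. This group acts irreducibly on $\A_1$. An associated prime that contains $\delta$ therefore contains $\A_1$, and is the irrelevant maximal ideal.

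The kernel of $\A\to\A[\delta^{-1}]$ is a graded ideal, whose associated primes are associated primes of $\A$ containing $\delta$. Thus it has finite length, and vanishes in large degree.
\end{proof}

\subsection{Normal form}

\begin{prop}\label{normal}
Let $\la$ be regular. Let $(g_p)$ be a solution of \eqref{frt} over $R$ such that $\delta=v^*(g_1v)$ is invertible. There are $u^\pm\in U^\pm(R)$, $g\in E_R$ and elements $c_p,t_{ji}\in R$ such that
$$g_p=c_p\,u^-g\,u^+,\qquad gv=v,\qquad gf_i=\sum_jt_{ji}f_j\,g,$$
and such that, for all $i,j,k,l$,
\begin{equation}\label{mono}
t_{ji}\,\big((\la,\alpha_i)-(\la,\alpha_j)\big)=0,\qquad
t_{ji}\,t_{lk}\,\big((\alpha_i,\alpha_k)-(\alpha_j,\alpha_l)\big)=0 .
\end{equation}
\end{prop}

\begin{proof}
The definition of $m$ gives, for all $w$ and $\varphi$,
\begin{equation}\label{tri}
m(v^*,w)\in v^*(w)h_\la+\n^-_R,\qquad m(\varphi,v)\in\varphi(v)h_\la+\n^+_R .
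\end{equation}
For $u\in U^-(R)$ we have $m(v^*,uw)=\Ad(u)\,m(v^*,w)$. For $u\in U^+(R)$ we have $m(\varphi u,v)=\Ad(u^{-1})\,m(\varphi,v)$.

\emph{Step 1: normalization.} Put $g=\delta^{-1}g_1$. Since $\la$ is regular, $\mathrm{ad}\,h_\la$ is invertible on $\n^\pm$, so $h_\la+\n_R^\pm=\Ad(U^\pm(R))h_\la$. We may multiply all the $g_p$ on the left by one element of $U^-(R)$, which does not change $v^*g$. We may also multiply them on the right by one element of $U^+(R)$, which does not change $gv$. Both operations preserve \eqref{frt}. So we may assume
$$m(v^*,gv)=m(v^*g,v)=h_\la .$$
From now on $g'$ stands for $g$ or for any $g_p$. By \eqref{star} with $(\varphi,w)=(v^*,v)$, the matrix $g'$ commutes with $h_\la$. The largest eigenvalue of $h_\la$ on $V$ is simple, with eigenvector $v$. Hence $g'v\in Rv$ and $v^*g'\in Rv^*$. In particular $gv=v$ and $v^*g=v^*$.

\emph{Step 2: root vectors.} For a positive root $\gamma$ we have
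$$m(v^*,f_\gamma v)=(\la,\gamma)f_\gamma,\qquad m(v^*e_\gamma,v)=(\la,\gamma)e_\gamma,\qquad(\la,\gamma)\ne0 .$$
Apply \eqref{star} with $(\varphi,w)=(v^*,f_\gamma v)$, and then with $(v^*e_\gamma,v)$. In view of \eqref{tri}, we obtain linear maps $t:\n^-\to\n^-_R$ and $t':\n^+\to\n^+_R$, independent of $g'$, such that
$$g'f=t(f)\,g'\quad(f\in\n^-),\qquad e\,g'=g'\,t'(e)\quad(e\in\n^+).$$
As $v$ generates $V$ under $\n^-$, the first relation shows that $g'$ is determined by $g'v$. Hence $g_p=c_pg$, where $g_pv=c_pv$.

\emph{Step 3: simple roots.} If $\gamma$ is not simple, write $e_\gamma=[e,e']$ with $e,e'\in\n^+$. Then
$$v^*\big(e_\gamma\,t(f_i)v\big)=v^*(e_\gamma\,gf_iv)=v^*\big([t'(e),t'(e')]f_iv\big)=0,$$
because $[t'(e),t'(e')]$ is a combination of nonsimple root vectors. The left side is $(\la,\gamma)$ times the coefficient of $f_\gamma$ in $t(f_i)$. Thus $t(f_i)=\sum_jt_{ji}f_j$ for some $t_{ji}\in R$. In particular $g$ preserves the grading of $V$ by height.

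\emph{Step 4: the relations.} Let $\varphi_j$ be the linear form equal to $1$ on $f_jv$ and to $0$ on the weight spaces other than the line $V[\alpha_j]$. By Step 3,
$$gf_iv=\sum_jt_{ji}f_jv,\qquad\varphi_jg=\sum_it_{ji}\varphi_i .$$
We have $m(\varphi_i,f_iv)=h_\la-h_{\alpha_i}$. For $j\ne i$ we have $m(\varphi_j,f_iv)=0$, since $\alpha_i-\alpha_j$ is not a root. Apply \eqref{star} with $(\varphi,w)=(\varphi_j,f_iv)$ and $g'=g$. As $g$ commutes with $h_\la$, the result is
$$t_{ji}\,(h_{\alpha_j}g-g\,h_{\alpha_i})=0 .$$
Applied to $v$, this is the first relation of \eqref{mono}. Applying it to $f_kv$ and taking the coefficient of $f_lv$ gives
$$t_{ji}\,t_{lk}\,\big((\alpha_j,\la-\alpha_l)-(\alpha_i,\la-\alpha_k)\big)=0 .$$
Together with the first relation, this is the second.
\end{proof}

\begin{lemma}\label{expand}
In the situation of Proposition \ref{normal}, the restriction of $g^{\otimes n}$ to $V^{\otimes n}[\beta]$ is
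$$\sum_{\beta'}\ \sum_{\sigma:\beta\to\beta'}t^\sigma\Phi_\sigma,\qquad\text{where } t^\sigma=\prod_it_{\sigma(i),i}^{\,\beta_i}.$$
\end{lemma}

\begin{proof}
Apply $g^{\otimes n}$ to a tensor product of words $f_{i_1}\cdots f_{i_m}v$. We get a sum over all ways of replacing each occurrence of a letter $i$ by some letter $j$, with a factor $t_{ji}$ for each replacement. By \eqref{mono}, a term vanishes unless every replacement $i\to j$ satisfies $(\la,\alpha_i)=(\la,\alpha_j)$, and every two replacements $i\to j$, $k\to l$ satisfy $(\alpha_i,\alpha_k)=(\alpha_j,\alpha_l)$.

The product of two simple roots is positive exactly when they are equal. So in a nonzero term $i=k$ if and only if $j=l$, and the replacements are given by one injective map $\sigma$. The two conditions then say that $\sigma$ is an isomorphism from $\beta$ to $\sigma\beta$.
\end{proof}

\subsection{End of the proof}

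\begin{prop}\label{regular}
Let $\g$ be semisimple, $\la$ regular, and $n\ge n_0$ as in Lemma \ref{chart}. For all $\beta$ and $\beta'$, the space $\Hom_{\LL_n}(M_\beta,M_{\beta'})$ is spanned by the $\Phi_\sigma$, where $\sigma$ runs over the isomorphisms $\beta\to\beta'$.
\end{prop}

\begin{proof}
Let $\ell^0$ be a linear form on $\Hom(M_\beta,M_{\beta'})$ that vanishes on these $\Phi_\sigma$. Define a linear form on $E^{\otimes n}$ by
$$\ell(X)=\ell^0\big(\pr_{\beta'}\circ X|_{M_\beta}\big).$$
It is invariant under left multiplication by $U^-$ and right multiplication by $U^+$. Apply Proposition \ref{normal} to the tautological solution over $R=\A[\delta^{-1}]$. By Lemma \ref{expand}, we have in $R$
$$\ell_{\mathbf p}=c_{p_1}\cdots c_{p_n}\,\ell(g^{\otimes n})=c_{p_1}\cdots c_{p_n}\sum_{\sigma:\beta\to\beta'}t^\sigma\,\ell^0(\Phi_\sigma)=0 .$$
By Lemma \ref{chart}, $\ell_{\mathbf p}\in I$ for all $\mathbf p$. By Lemma \ref{polar}, $\ell$ vanishes on $C_n$. Hence $\ell^0(Y)=\ell(Y\circ\pr_\beta)=0$ for every $Y\in\Hom_{\LL_n}(M_\beta,M_{\beta'})$.
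\end{proof}

If $\la$ is regular, so is the highest weight $(\la,\la)$ of the $(\g\oplus\g)$-module $V\otimes V$. Proposition \ref{regular}, applied to this module, shows that for large $n$ the hypothesis of Proposition \ref{double} holds with $\mathcal F=\mathcal E_n$. So $\phi_n$ is onto, and Proposition \ref{inj} completes the proof of Theorem A.

\section{Proof of Theorem B}

Here $\g$ is semisimple and $V$ is any faithful irreducible module. We use the open set where some $g_p$ is invertible, and we bound what its complement can contribute.

\subsection{Invertible solutions}

Let $\mathcal G\subset GL(V)$ be the group scheme defined by $[g\otimes g,\Omega]=0$. It is reduced, because the characteristic is zero. A complex point of $\mathcal G$ normalizes the span $\g\subset E$ of the $x_a$, and so induces an automorphism of $\g$. By Schur's lemma, it is the product of a scalar, an element of $G$, and the relabelling $f_i\mapsto f_{\sigma(i)}$ for an automorphism $\sigma$ of the Dynkin diagram that fixes $\la$.

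Let $C_n^0\subset C_n$ be the span of the $y^{\otimes n}$ for $y\in\mathcal G(\C)$. Then $J=\bigoplus_nF\big((C_n^0)^\perp\big)$ is an ideal of $\OO$ containing $I$. Put $K=J/I$. It is a finitely generated graded $\A$-module, and Lemma \ref{polar} gives
\begin{equation}\label{K}
K_n=F\big((C_n/C_n^0)^*\big).
\end{equation}

\begin{lemma}\label{invertible}
For each $p$, the module $K$ becomes zero after inverting $\det g_p$.
\end{lemma}

\begin{proof}
Over $R=\A[(\det g_p)^{-1}]$, the matrix $g_p$ is a point of $\mathcal G$. By \eqref{frt}, $1\otimes g_p^{-1}g_{p'}$ commutes with $\Omega$. The $x_a$ are linearly independent in $E$, so $g_p^{-1}g_{p'}$ commutes with $\g$, and is a scalar. Thus every $\ell_{\mathbf p}$ is a multiple of $\ell(g_p^{\otimes n})$. If $\ell$ vanishes on $C_n^0$, the function $y\mapsto\ell(y^{\otimes n})$ is zero on the reduced scheme $\mathcal G$. Hence $\ell_{\mathbf p}=0$ in $R$.
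\end{proof}

\subsection{Degenerate solutions}

Let $V^i$ be the sum of the $V[\gamma]$ with $\gamma_i=0$. It is the subspace killed by the nilradical $\p_i^\perp$ of the standard maximal parabolic subalgebra $\p_i$. Let $Y_i\subset E^N$ be the set of tuples whose images all lie in $yV^i$ for one and the same $y\in G$.

\begin{lemma}\label{degenerate}
A complex solution of \eqref{frt} with no invertible component lies in some $Y_i$.
\end{lemma}

\begin{proof}
We may assume that some component $g$ is nonzero. Its image $W$ is a nonzero proper subspace of $V$. The stabilizer $\p$ of $W$ in $\g$ is thus a proper algebraic subalgebra. Its orthogonal $\p^\perp$ is spanned by the $m(\varphi,gw)$ with $\varphi g=0$. By \eqref{star}, $\p^\perp$ kills the image of every component. In particular it kills $W$, so $\p^\perp\subset\p$.

The kernel of the Killing form of $\g$ on an algebraic subalgebra is the Lie algebra of its unipotent radical. So after conjugation $\p^\perp\subset\n^+$, and then $\p\supset\mathfrak h\oplus\n^+$. Hence $\p\subset\p_i$ for some $i$. The images of the components are killed by $\p_i^\perp\subset\p^\perp$, so they lie in $V^i$.
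\end{proof}

\subsection{End of the proof}

\begin{prop}\label{deep}
There is an integer $D$ with the following property. For all $n$, $\beta$ and $\beta'$ with $\min_i\beta'_i\ge D$, the space $\Hom_{\LL_n}(M_\beta,M_{\beta'})$ is spanned by the $\Phi_\sigma$ for $\sigma:\beta\to\beta'$.
\end{prop}

\begin{proof}
We let $G$ act by left multiplication. Let $\mathfrak a_i\subset\OO$ be the ideal of functions vanishing on $Y_i$. It is graded and $G$-stable. The space $(V^i)^{\otimes n}$ and its $G$-translates lie in the sum of the isotypic components $V_{n\la-\gamma}\otimes M_\gamma$ with $\gamma_i=0$. So every constituent $V^*_{n\la-\gamma}$ of $(\OO/\mathfrak a_i)_n$ has $\gamma_i=0$.

By Lemmas \ref{invertible} and \ref{degenerate} and the Nullstellensatz, a product of ideals $\mathfrak a_i$, with repetitions, kills $K$. Hence $K$ has a finite filtration by graded $G$-stable submodules, in which each subquotient is killed by some $\mathfrak a_i$. Such a subquotient is a quotient of $W\otimes\OO/\mathfrak a_i$, for a graded $G$-module $W$ of finite dimension.

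A constituent of $W_k\otimes V^*_{(n-k)\la-\gamma}$ has the form $V^*_{n\la-\eta}$ with $\eta=\gamma+k\la-\nu$, where $\nu$ is a weight of $W_k^*$. There are finitely many possible $k$ and $\nu$, and $\gamma_i=0$, so $\eta_i$ is bounded independently of $n$. We conclude that there is a $D$ such that no $K_n$ has a constituent $V^*_{n\la-\eta}$ with $\min_i\eta_i\ge D$. By \eqref{K} and Lemma \ref{polar}, $C_n/C_n^0$ has no such constituent $V_{n\la-\eta}$.

Now let $Y\in\Hom_{\LL_n}(M_\beta,M_{\beta'})$. The element $Y\circ\pr_\beta$ of $C_n$ has its image in the isotypic component of $V_{n\la-\beta'}$, so it belongs to $C_n^0$. Thus $Y$ is a linear combination of the maps $\pr_{\beta'}\circ y^{\otimes n}|_{M_\beta}$ with $y\in\mathcal G(\C)$. By the description of $\mathcal G(\C)$, each of these is zero or a multiple of some $\Phi_\sigma$.
\end{proof}

If $\g$ is simple and $\la\ne0$, then $V\otimes V$ is a faithful module over $\g\oplus\g$. Theorem B follows from Proposition \ref{deep} for this module and from Proposition \ref{double}.

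\section{Algebraic hulls}

In this section $\g$ is simple and $\la\ne0$. Let $\RR_\hbar:\B_n\to GL(V^{\otimes n})$ be the monodromy representation of the KZ equations
$$d\Psi=\hbar\sum_{r<s}\Omega_{rs}\,\frac{dz_r-dz_s}{z_r-z_s}\,\Psi .$$
Let $\PP_n$ be the pure braid group, with its standard generators $\xi_{rs}$. Let $\mathbf F_n$ be the normal free subgroup generated by the $\xi_{rn}$. Each $\Omega_{rs}$ is semisimple with rational eigenvalues, so $\exp(\C\Omega_{rs})$ is an algebraic torus of dimension one. These tori generate a connected algebraic group $\mathbf L_n$ with Lie algebra $\LL_n$ \cite[\S7]{Bo}.

We use three classical results.
\begin{enumerate}
\item[(a)] For $\hbar\in\C\setminus\Q$, the representation $\RR_\hbar$ is equivalent, on each multiplicity space, to the $R$-matrix representation of $U_q(\g)$ with $q=e^{\pi\ii\hbar}$. This is the Drinfeld--Kohno theorem in the form proved by Kazhdan and Lusztig \cite{KL}; see also \cite[ch.~8]{EFK} and \cite{NT}. For transcendental $q$, the $R$-matrix representation is the specialization at $e^{\pi\ii\hbar/\nu}$ of a representation over the rational function field $\Q(q^{1/\nu})$, where the integer $\nu$ depends only on $\g$.
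\item[(b)] For a connection with regular singularities, the hull of the monodromy group is the differential Galois group \cite[\S5]{Ka1}. Its dimension is therefore the transcendence degree over $\C(z)$ of the entries of a fundamental solution.
\item[(c)] If $\hbar$ is algebraic and not rational, then $e^{\pi\ii\hbar}$ is transcendental (Gelfond--Schneider).
\end{enumerate}

\begin{thmC}
For every $n\ge2$ and every $\hbar\in\C\setminus\Q$, the algebraic hull of $\RR_\hbar(\PP_n)$ is $\mathbf L_n$, and that of $\RR_\hbar(\B_n)$ is $\Sn\mathbf L_n$.

For a pair $(\beta,\chi)$ covered by Theorem A or by Theorem B, the hull of $\PP_n$ acting on $M_{\beta,\chi}$ is as follows.
$$\begin{array}{|c|c|}\hline
c(n\la-\beta)\ne n\,c(\la)&GL(M_{\beta,\chi})\\\hline
c(n\la-\beta)=n\,c(\la)&SL(M_{\beta,\chi})\\\hline
\end{array}$$

Under the hypotheses of Theorem A, the derived group of $\mathbf L_n$ is $\prod_{\mathcal E_n}SL(M_{\beta,\chi})$, and the hull of $\RR_\hbar(\mathbf F_n)$ is also $\mathbf L_n$.
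\end{thmC}

\begin{proof}
Let $H_\hbar$ be the hull of $\RR_\hbar(\PP_n)$. The connection form takes values in $\LL_n$, so parallel transport takes values in $\mathbf L_n$. Hence $H_\hbar\subset\mathbf L_n$, and the assertion on $\B_n$ follows from the one on $\PP_n$. As $\mathbf L_n$ is connected, it suffices to show that $\dim H_\hbar=\dim\LL_n$.

Suppose first that $\hbar\notin\Q$ is small. No two eigenvalues of $\hbar\Omega_{rs}$ differ by a nonzero integer, so $\RR_\hbar(\xi_{rs})$ is conjugate to $\exp(2\pi\ii\hbar\Omega_{rs})$. Therefore
$$X_{rs}=(2\pi\ii\hbar)^{-1}\log\RR_\hbar(\xi_{rs})$$
is conjugate to $\Omega_{rs}$. The element $\RR_\hbar(\xi_{rs})$ has infinite order in the one-dimensional torus $\exp(\C X_{rs})$, so $X_{rs}\in\mathrm{Lie}\,H_\hbar$. Moreover $X_{rs}=\Omega_{rs}+O(\hbar)$. Finitely many iterated brackets of the $\Omega_{rs}$ form a basis of $\LL_n$. The same brackets of the $X_{rs}$ are linearly independent for small $\hbar$. This proves the claim for all small $\hbar\notin\Q$.

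Fix such a small $\hbar'$, with both $\hbar'$ and $e^{\pi\ii\hbar'}$ transcendental. Let $\hbar\notin\Q$ be arbitrary.

If $\hbar$ is transcendental, some field automorphism of $\C$ sends $\hbar$ to $\hbar'$. Choose a rational base point $z^0$, and a basis of $V$ in which $\Omega$ has rational entries. The Taylor coefficients of the fundamental solution with $\Psi(z^0)=1$ are polynomials in $\hbar$ with rational coefficients. So the automorphism carries the solution for $\hbar$ to the solution for $\hbar'$, and it preserves $\C(z)$. By (b), $\dim H_\hbar=\dim H_{\hbar'}$.

If $\hbar$ is algebraic, then by (c) some field automorphism of $\C$ sends $e^{\pi\ii\hbar/\nu}$ to $e^{\pi\ii\hbar'/\nu}$. By (a) it carries $\RR_\hbar$ to a representation equivalent to $\RR_{\hbar'}$. Again $\dim H_\hbar=\dim H_{\hbar'}$. This proves the first part.

On $M_{\beta,\chi}$ all the $\Omega_{rs}$ have the same trace, which vanishes exactly when $\Sigma_n$ acts by zero. This gives the table.

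Under the hypotheses of Theorem A, the derived group of $\mathbf L_n$ maps by an isogeny onto the simply connected group $\prod SL(M_{\beta,\chi})$, so the two are isomorphic. The hull $H$ of $\RR_\hbar(\mathbf F_n)$ is normal in $\mathbf L_n$. It does not act by scalars on any $M_{\beta,\chi}$ indexed by $\mathcal E_n$: otherwise all the $\xi_{rs}$, being conjugate in $\B_n$, would do so. Hence $H$ contains the derived group. That group has codimension one and fixes $v^{\otimes n}$, whereas $\xi_{1n}$ acts on $v^{\otimes n}$ with infinite order. So $H=\mathbf L_n$.
\end{proof}

Tensor products of these braid group representations therefore decompose as they do under a product of special linear groups.

\begin{cor}
Let $q$ not be a root of unity. Take distinct pairs $(\beta,\chi)$, all covered by Theorem A or all covered by Theorem B, and apply a Schur functor to each $M_{\beta,\chi}$. If the tensor product of the results is nonzero, it is an irreducible representation of $\PP_n$.
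\end{cor}

For regular weights we also learn exactly when the braids generate the centralizer algebra in large degree.

\begin{cor}
Let $\la$ be regular, let $n$ be large, and let $q$ not be a root of unity. The morphism $\C\B_n\to\End_{U_q(\g)}(V^{\otimes n})$ is onto if and only if the numbers $(\la,\alpha_i)$ are pairwise distinct. In that case its restriction to $\C\PP_n$ is onto as well. The bound on $n$ does not depend on $q$.
\end{cor}

\begin{proof}
If these numbers are distinct, Proposition \ref{regular} shows that the nonzero $M_\beta$ are irreducible and pairwise non-isomorphic under $\LL_n$. By Theorem C the same is true under $\PP_n$, and the density theorem gives surjectivity. If $(\la,\alpha_i)=(\la,\alpha_j)$ with $i\ne j$, Lemma \ref{relabel} shows that the nonzero $\B_n$-modules $M_{\alpha_i}$ and $M_{\alpha_j}$ are isomorphic, so the morphism is not onto.
\end{proof}

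\begin{thebibliography}{EFK}

\bibitem[BF]{BF} P. Belkale, N. Fakhruddin, \emph{Conformal blocks in genus zero and the KZ connection}, arXiv:2302.00798.

\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[DP]{DP} C. De Concini, C. Procesi, \emph{Complete symmetric varieties}, Lecture Notes in Math. 996, Springer, 1983, 1--44.

\bibitem[EFK]{EFK} P. Etingof, I. Frenkel, A. Kirillov Jr., \emph{Lectures on representation theory and Knizhnik--Zamolodchikov equations}, Amer. Math. Soc., 1998.

\bibitem[EL]{EL} S. Evens, J.-H. Lu, \emph{On the variety of Lagrangian subalgebras, II}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).

\bibitem[EV]{EV} P. Etingof, A. Varchenko, \emph{Periodic and quasi-motivic pencils of flat connections}, arXiv:2401.00636.

\bibitem[FLW]{FLW} M. Freedman, M. Larsen, Z. Wang, \emph{The two-eigenvalue problem and density of Jones representation of braid groups}, Comm. Math. Phys. 228 (2002), 177--199.

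\bibitem[FRT]{FRT} L. Faddeev, N. Reshetikhin, L. Takhtajan, \emph{Quantization of Lie groups and Lie algebras}, Leningrad Math. J. 1 (1990), 193--225.

\bibitem[Ka1]{Ka1} N. Katz, \emph{A conjecture in the arithmetic theory of differential equations}, Bull. Soc. Math. France 110 (1982), 203--239.

\bibitem[Ka2]{Ka2} N. Katz, \emph{Larsen's alternative, moments, and the monodromy of Lefschetz pencils}, in: Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004.

\bibitem[KL]{KL} D. Kazhdan, G. Lusztig, \emph{Tensor structures arising from affine Lie algebras, III and IV}, J. Amer. Math. Soc. 7 (1994).

\bibitem[Ku]{Ku} G. Kuperberg, \emph{Denseness and Zariski denseness of Jones braid representations}, Geom. Topol. 15 (2011), 11--39.

\bibitem[LZ]{LZ} G. Lehrer, R. Zhang, \emph{Strongly multiplicity free modules for Lie algebras and quantum groups}, J. Algebra 306 (2006), 138--174.

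\bibitem[Ma1]{Ma1} I. Marin, \emph{Quotients infinit\'esimaux du groupe de tresses}, Ann. Inst. Fourier 53 (2003), 1323--1364.

\bibitem[Ma2]{Ma2} I. Marin, \emph{L'alg\`ebre de Lie des transpositions}, J. Algebra 310 (2007), 742--774.

\bibitem[Ma3]{Ma3} I. Marin, \emph{Braids inside the Birman--Wenzl--Murakami algebra}, arXiv:0911.2188.

\bibitem[Mo]{Mo} S. Morrison, \emph{The braid group surjects onto $G_2$ tensor space}, arXiv:0907.0256.

\bibitem[NT]{NT} S. Neshveyev, L. Tuset, \emph{Notes on the Kazhdan--Lusztig theorem on equivalence of the Drinfeld category and the category of $U_q\g$-modules}, arXiv:0711.4302.

\bibitem[Oe]{Oe} S. Oehms, \emph{Centralizer coalgebras, FRT-construction, and symplectic monoids}, J. Algebra 244 (2001), 19--44.

\bibitem[Si]{Si} C. Simpson, \emph{Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993), 361--401.

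\bibitem[SV]{SV} V. Schechtman, A. Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. 106 (1991), 139--194.

\bibitem[ZZ]{ZZ} R. Zeier, Z. Zimbor\'as, \emph{On squares of representations of compact Lie algebras}, J. Math. Phys. 56 (2015).

\end{thebibliography}

\end{document}
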